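\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}

\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ww}{\Vert w\Vert_{2}^{2}}

\begin{document}

\title{Covering concentration from H\"older's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schneider and Solecki proved Gaussian concentration for functions on a product space that are Lipschitz for the pseudo-metric of a weighted $k$-cover of the coordinates. We give a short proof without entropy. The inequalities of Cauchy--Schwarz and H\"older compare two exponential moments of the function, and iterating this comparison proves the theorem. The argument applies to arbitrary probability spaces and doubles the original exponent. A change in one lemma gives the optimal exponent.
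\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note gives an elementary proof of the concentration theorem on which Schneider and Solecki~\cite{SS} base their results about L\'evy nets of submeasures and extreme amenability of $L_{0}$-groups.

{\em The concentration theorem.}
Let $\PP$ be the product of finitely many standard Borel probability measures, indexed by a set $N$. Suppose that subsets $C_{0},\dots,C_{m-1}$ of $N$ cover each index at least $k$ times, and that a measurable function $f$ changes by at most $w_{i}$ when the coordinates in $C_{i}$ are altered. Then, by~\cite[Theorem~3.11]{SS},
\begin{equation}\label{E:original}
	\PP(f-\E f\geq r) \, \leq \, \exp\!\left(-\frac{kr^{2}}{4\sum_{i<m}w_{i}^{2}}\right) \qquad (r>0).
\end{equation}
Without the factor $k$, this would follow from McDiarmid's inequality~\cite{mcdiarmid}. The applications depend on that factor. In Theorem~\ref{T:main} we prove~\eqref{E:original} with $2$ in place of $4$, for arbitrary probability spaces.

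{\em The entropy proof.}
The argument in~\cite{SS}, the only one we have found in the literature, has four components: the variational formula for entropy, a Shearer-type inequality of Madiman--Tetali~\cite{MT}, a bound for the entropy of an exponential, and Herbst's differential inequality. It can be shortened along the lines of the entropy proof of McDiarmid's inequality in~\cite[Section~6.1]{BLM}. This also improves the constant, but it still passes through the Shearer-type inequality, an entropy bound on each block, and the Herbst argument.

{\em The present proof.}
We work with the exponential moments of $f$ throughout. Put $u=e^{\lambda f}$. A telescoping product writes $(u/\E u)^{k}$ as $v_{0}\cdots v_{m-1}$, where $v_{i}$ is a probability density in the coordinates from $C_{i}$. The main observation is that one should take the \emph{square roots} of these densities. By Cauchy--Schwarz, multiplication by $\sqrt{v_{i}}$ increases the integral of $u$ by a factor of at most $\exp(\lambda^{2}w_{i}^{2}/4)$, whose exponent is already quadratic in $w_{i}$. On the other hand, the geometric mean of the functions $u\sqrt{v_{i}}$ is a constant multiple of $u^{1+k/(2m)}$. H\"older's inequality therefore bounds a higher moment of $u$ by its first moment, and it remains to iterate. None of the four components above is needed, and nothing is differentiated.

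{\em Related work.}
The telescoping product is not new. Its logarithm appears in Ledoux's proof of the tensorisation of entropy~\cite[Proposition~5.6]{ledoux}, and for covers it is the first step of the proof of~\cite[Lemma~3.8]{SS}. The way we combine Cauchy--Schwarz and H\"older amounts to a mixed-norm inequality of the kind introduced by Blei~\cite{blei}. Finner's related inequality~\cite{finner} has been used to bound the tails of sums of dependent variables~\cite{PRW}. Iteration along a geometric sequence of exponents goes back to Moser~\cite{moser}, and Aida--Stroock~\cite{AS} used it to derive exponential tails from a Poincar\'e inequality. Here it takes over the role of the Herbst argument. Our contribution is to join these devices into a direct proof of~\eqref{E:original}.

\section{Covers and densities}\label{S:lemmata}

In this section we fix notation and prove two lemmata. The first concerns only the cover, and the second concerns only a single probability space.

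\subsection{Factorising a density along a cover}

Throughout, $N=\{0,\dots,n-1\}$ with $n\geq 1$, and $(\Omega_{j},\mu_{j})_{j\in N}$ is a family of probability spaces with product $(X,\PP)$. For $S\subseteq N$ and a bounded measurable $h\colon X\to\R$, let $\E_{S}h$ be the function on $X$ obtained by integrating out the coordinates in $S$. It is defined everywhere, measurable, and does not depend on those coordinates. We write $\E$ for $\E_{N}$. By Fubini's theorem, $\E_{S}\E_{T}=\E_{S\cup T}$.

\begin{definition}[\cite{SS}]\label{D:cover}
Let $k,m\in\mathbb{N}_{\geq 1}$. A sequence $\mathcal{C}=(C_{i})_{i<m}$ of subsets of $N$ is a \emph{$k$-cover} if every $j\in N$ lies in $C_{i}$ for at least $k$ indices $i$. Given also $w=(w_{i})_{i<m}\in\R_{\geq 0}^{m}$, define $d_{\mathcal{C},w}(x,y)$, for $x,y\in X$, to be the least value of $\sum_{i\in I}w_{i}$ over all $I\subseteq\{0,\dots,m-1\}$ such that $x$ and $y$ agree outside $\bigcup_{i\in I}C_{i}$.
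\end{definition}

\begin{lem}\label{L:factor}
Let $(C_{i})_{i<m}$ be a $k$-cover of $N$, and let $u\colon X\to\R_{>0}$ be measurable with $u$ and $1/u$ bounded. There are bounded measurable $v_{0},\dots,v_{m-1}\colon X\to\R_{>0}$ with
\[
	\prod\nolimits_{i<m}v_{i} \, = \, (u/\E u)^{k} \qquad\text{and}\qquad \E_{C_{i}}v_{i} \, = \, 1 \quad\text{for each } i<m .
\]
\end{lem}

\begin{proof}
Choose subsets $D_{i}\subseteq C_{i}$ that cover each $j\in N$ exactly $k$ times, and set
\[
	q_{j} \, \defeq \, \frac{\E_{\{0,\dots,j-1\}}u}{\E_{\{0,\dots,j\}}u}, \qquad\qquad v_{i} \, \defeq \, \prod\nolimits_{j\in D_{i}}q_{j}.
\]
The product of all the $q_{j}$ telescopes to $u/\E u$, which gives the first identity. Next, $\E_{\{j\}}q_{j}=1$, and $q_{\ell}$ does not depend on the $j$-th coordinate if $\ell>j$. So integrating $v_{i}$ over the coordinates in $D_{i}$, in increasing order, removes its factors one at a time. Thus $\E_{D_{i}}v_{i}=1$, and hence $\E_{C_{i}}v_{i}=1$.
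\end{proof}

\subsection{The square root of a density}

The next estimate combines Cauchy--Schwarz with a standard symmetrisation.

\begin{lem}\label{L:root}
Let $g$ and $v$ be measurable real functions on a probability space $(\Omega,\nu)$. Suppose that $\vert g(x)-g(y)\vert\leq t$ for all $x,y\in\Omega$, that $v\geq 0$, and that $\int v\,d\nu=1$. Then
\[
	\int e^{g}\sqrt{v}\,d\nu \, \leq \, e^{t^{2}/4}\int e^{g}\,d\nu .
\]
\end{lem}

\begin{proof}
By Cauchy--Schwarz, the square of the left-hand side is at most
\[
	\int e^{2g}\,d\nu \, = \iint e^{g(x)}e^{g(y)}\cosh\bigl(g(x)-g(y)\bigr)\,d\nu(x)\,d\nu(y) \, \leq \, \cosh(t)\left(\int e^{g}\,d\nu\right)^{\!2}.
\]
Comparison of power series gives $\cosh(t)\leq e^{t^{2}/2}$.
\end{proof}

\section{Concentration for weighted covers}\label{S:main}

We now prove the theorem and record its consequence for concentration functions. From here on, $\mathcal{C}=(C_{i})_{i<m}$ is a $k$-cover of $N$ and $w\in\R_{\geq 0}^{m}$. If $w=0$, then every Lipschitz function is constant and there is nothing to prove, so we assume $w\neq 0$.

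\begin{thm}\label{T:main}
If $f\colon X\to\R$ is measurable and $1$-Lipschitz for $d_{\mathcal{C},w}$, then
\[
	\PP(f-\E f\geq r) \, \leq \, \exp\!\left(-\frac{kr^{2}}{2\ww}\right) \qquad \text{for all } r>0 .
\]
\end{thm}

\begin{proof}
Since $d_{\mathcal{C},w}$ is bounded, so is $f$. Let $\lambda>0$ and $a\defeq 1+\frac{k}{2m}$, and take $v_{0},\dots,v_{m-1}$ from Lemma~\ref{L:factor} for $u\defeq e^{\lambda f}$. When the coordinates outside $C_{i}$ are fixed, $\lambda f$ varies by at most $\lambda w_{i}$ and $v_{i}$ has integral $1$. Applying Lemma~\ref{L:root} and then integrating over the fixed coordinates, we get $\E(u\sqrt{v_{i}})\leq e^{\lambda^{2}w_{i}^{2}/4}\,\E u$. By H\"older's inequality,
\begin{equation}\label{E:holder}
	\frac{\E(u^{a})}{(\E u)^{a-1}} \, = \, \E\prod_{i<m}\bigl(u\sqrt{v_{i}}\bigr)^{1/m} \, \leq \, \prod_{i<m}\bigl(\E(u\sqrt{v_{i}})\bigr)^{1/m} \, \leq \, \exp\!\left(\frac{\lambda^{2}\ww}{4m}\right)\E u .
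\end{equation}
In terms of $L(\lambda)\defeq\frac{1}{\lambda}\ln\E e^{\lambda f}$, this says that
\begin{equation}\label{E:step}
	L(a\lambda)-L(\lambda) \, \leq \, \frac{\lambda\ww}{4ma} \, \leq \, (a\lambda-\lambda)\,\frac{\ww}{2k} \qquad\text{for all }\lambda>0.
\end{equation}
As $s\to 0$, we have $\E e^{sf}=1+s\,\E f+O(s^{2})$, so $L(s)\to\E f$. Hence, summing~\eqref{E:step} over $\lambda/a,\,\lambda/a^{2},\dots$ gives $L(\lambda)-\E f\leq\lambda\ww/(2k)$. By Markov's inequality,
\[
	\PP(f-\E f\geq r) \, \leq \, e^{\lambda(L(\lambda)-\E f-r)} \, \leq \, \exp\!\left(\frac{\lambda^{2}\ww}{2k}-\lambda r\right),
\]
and the choice $\lambda\defeq kr/\ww$ finishes the proof.
\end{proof}

The applications in~\cite[Sections~5 and~7]{SS} use the theorem only through the following corollary. We deduce it in the usual way (cf.~\cite[Proposition~1.7]{ledoux}).

\begin{cor}[\cite{SS}, Corollary~3.12]\label{C:function}
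Assume that the spaces $\Omega_{j}$ are standard Borel. Let $A\subseteq X$ be measurable with $\PP(A)\geq\frac12$, and let $r>0$. Then
\[
	\PP(\{x\in X\mid d_{\mathcal{C},w}(x,A)\geq r\}) \, \leq \, \exp\!\left(-\frac{kr^{2}}{8\ww}\right),
\]
where the set on the left is co-analytic, hence $\PP$-measurable.
\end{cor}

\begin{proof}
Give each $\Omega_{j}$ a compatible Polish topology. Replacing $A$ by a $\sigma$-compact subset of the same measure only enlarges the set on the left. After this replacement, all coordinate projections of $A$ are Borel, so the $1$-Lipschitz function $f\defeq\min\{d_{\mathcal{C},w}(\cdot,A),r\}$ is measurable. Since $f$ vanishes on $A$, we have $\E f\leq r/2$. The set in question is thus contained in $\{f-\E f\geq r/2\}$, and Theorem~\ref{T:main} applies.
\end{proof}

\section{The optimal constant}\label{S:constant}

The proof of~\eqref{E:original} is complete. This supplementary section shows that the method also reaches the best constant, if the square root is replaced by a small power and the symmetrisation by the calculation behind Hoeffding's lemma~\cite{hoeffding}.

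\begin{prop}\label{P:sharp}
In Theorem~\ref{T:main}, the bound can be improved to $\exp(-2kr^{2}/\ww)$.
\end{prop}

\begin{proof}
Let $p>1$, and let $g$, $v$, $t$ be as in Lemma~\ref{L:root}. The second derivative of $s\mapsto\ln\int e^{sg}\,d\nu$ is the variance of $g$ under the probability measure proportional to $e^{sg}\nu$, so it is at most $t^{2}/4$. Thus $\psi(s)\defeq\ln\int e^{sg}\,d\nu-s^{2}t^{2}/8$ is concave with $\psi(0)=0$, whence $\psi(p)/p\leq\psi(1)$. Together with H\"older's inequality, this gives
\[
	\int e^{g}v^{1-1/p}\,d\nu \, \leq \, \left(\int e^{pg}\,d\nu\right)^{\!1/p} \leq \, e^{(p-1)t^{2}/8}\int e^{g}\,d\nu .
\]
Now repeat~\eqref{E:holder} with $v_{i}^{1-1/p}$ in place of $\sqrt{v_{i}}$ and with $a\defeq 1+(1-\frac1p)\frac{k}{m}$. Instead of~\eqref{E:step}, we obtain
\[
	L(a\lambda)-L(\lambda) \, \leq \, \frac{(p-1)\lambda\ww}{8ma} \, \leq \, (a\lambda-\lambda)\,\frac{p\ww}{8k}.
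\]
Summing as before and letting $p\to 1$ yields $L(\lambda)-\E f\leq\lambda\ww/(8k)$. Apply Markov's inequality with $\lambda\defeq 4kr/\ww$.
\end{proof}

\begin{exmpl}
The constant $2$ in Proposition~\ref{P:sharp} cannot be increased for any $k$. Take $X=\{0,1\}^{n}$ with the uniform measure and $f(x)=\sum_{j<n}x_{j}$. Let $\mathcal{C}$ list every singleton $k$ times, each with weight $1$. For $r=s\sqrt{n}$, we have $kr^{2}/\ww=s^{2}$. By the central limit theorem, $\PP(f-\E f\geq r)$ tends, as $n\to\infty$, to the standard normal tail at $2s$. The logarithm of this tail is asymptotic to $-2s^{2}$ as $s\to\infty$.
\end{exmpl}

\end{document}
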